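\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\faff}{f_{\mathrm{aff}}}
\newcommand{\flin}{f_{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\parskip \smallskipamount

\title[Avoiding affine degeneracies in lattice cubes]{A short proof of lower bounds for subsets of lattice cubes avoiding affine degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05D40, 52C10, 11C20}
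\keywords{no-three-in-line, evasive sets, integer matrices of low rank.}

\begin{abstract}
    Ghosal, Goenka and Keevash bounded from below the size of the largest subset of $[n]^d$ having fewer than $r$ points in each $k$-dimensional affine subspace. Their proof rests on Katznelson's asymptotic count of integer matrices of given rank. We give a short self-contained proof of their theorem, for all values of the parameters, in which the geometry of numbers is replaced by Cramer's rule and a count of fractions modulo $1$. The argument also gives their bounds for linear subspaces. There it removes a logarithmic factor when $r>d$, which yields the correct order of growth in that range.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dudeney's \emph{no-three-in-line} problem~\cite{Dud} asks for the largest subset of the $n\times n$ grid without a collinear triple. Brass and Knauer~\cite{BK} extended the question to all dimensions. For $k<d$ and $r\ge k+2$, write $\faff(n,d,k,r)$ for the largest size of a subset of $[n]^d$ that meets each $k$-dimensional affine subspace in fewer than $r$ points. Our purpose is to give a short proof, from first principles, of the following result~\cite[Theorem~1.1]{GGK}. Throughout, $n\ge2$, and implied constants may depend on every parameter except $n$.

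\begin{theorem}[Ghosal, Goenka and Keevash]
\label{thm:affine}
    For integers $1\le k<d$ and $r\ge k+2$, we have
    \[
        \faff(n,d,k,r)=\begin{cases}
            \Omega\big(n^{d(1-k/(r-1))}\big), &\text{if } r\le d,\\
            \Omega\big(n^{d-k}/(\log n)^{1/d}\big), &\text{if } r=d+1,\\
            \Omega\big(n^{d-k}\big), &\text{if } r\ge d+2.
        \end{cases}
    \]
    For $r=k+2$, the bound reads $\Omega(n^{d/(k+1)})$ if $k<d-1$, and $\Omega(n/(\log n)^{1/d})$ if $k=d-1$.
\end{theorem}

The third bound has the right order, since $n^{d-k}$ parallel subspaces cover the cube and so $\faff(n,d,k,r)\le(r-1)n^{d-k}$. Earlier, Brass and Knauer~\cite{BK} and Lefmann~\cite{Lef} had obtained exponents that tend to $d-k$ as $r$ grows, and Sudakov and Tomon~\cite{ST} had reached $d-k$ for large $r$ using evasive sets over finite fields. The upper bound has since been shown to be asymptotically sharp, by Grebennikov and Kwan~\cite{GrK} as $r\to\infty$, and by Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite{Six} for every $r\ge d+2$. These two papers use iterated subsampling and pseudorandom hypergraph matchings, respectively, and their results do not cover $r\le d+1$.

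Define $\flin(n,d,k,r)$ in the same way, with linear subspaces in place of affine ones. Balko, Cibulka and Valtr~\cite{BCV} proved the upper bound $O(n^{d(d-k)/(d-1)})$. This was known to be attained for $k=1$, for $k=d-1$~\cite{BHPT}, and for large $r$~\cite{ST}. Our argument also gives the following.

\begin{theorem}
\label{thm:linear}
    For integers $1\le k<d$ and $r\ge k+1$, we have
    \[
        \flin(n,d,k,r)=\begin{cases}
            \Omega\big(n^{d(r-k)/(r-1)}\big), &\text{if } r<d,\\
            \Omega\big(n^{d(d-k)/(d-1)}/(\log n)^{1/(d-1)}\big), &\text{if } r=d,\\
            \Omega\big(n^{d(d-k)/(d-1)}\big), &\text{if } r>d.
        \end{cases}
    \]
\end{theorem}

The first two cases are those of \cite[Theorem~1.2]{GGK}. The third improves that theorem by a factor of $(\log n)^{1/(d-1)}$ and matches the upper bound. The results of \cite{GGK} on circles and spheres are not considered here.

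\subsection{Methods}

As in \cite{GGK}, the sets come from the deletion method, which we use in the following form.

\begin{lemma}[cf.\ Spencer~\cite{Spe}]
\label{lem:deletion}
    Let $r\ge2$ and $D\ge1$. An $r$-uniform hypergraph with $v$ vertices and at most $vD/2$ edges has an independent set of size at least $\frac12vD^{-1/(r-1)}$.
\end{lemma}

\begin{proof}
    Keep each vertex independently with probability $p=D^{-1/(r-1)}$, and then discard a vertex from each surviving edge. On average, at least $pv-p^rvD/2=pv/2$ vertices remain.
\end{proof}

The difficulty lies in counting the edges. Let $I=[-n,n]\cap\Z$, and let $M(d,t)$ be the number of $d\times t$ matrices with entries in $I$ and rank at most $k$.

\begin{prop}
\label{prop:count}
    Let $1\le k<\min\{d,t\}$. Then $M(d,t)=O(n^{k\max\{d,t\}})$ if $d\ne t$, and $M(d,t)=O(n^{kd}\log n)$ if $d=t$.
\end{prop}

In \cite{GGK}, this bound is quoted from Katznelson's much more precise asymptotic formula~\cite{Kat}. That formula relies in turn on the reduction theory of lattices and on Schmidt's count of lattices of bounded determinant~\cite{Sch68}. Schmidt's theorem is also the counting input in \cite{GrK}. Our contribution is a one-page proof of Proposition~\ref{prop:count} that needs none of these results.

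\subsubsection{Counting by slopes}

The model is Guy and Kelly's count of collinear triples in the plane~\cite{GK}. Up to swapping the axes, a line has slope in $[-1,1]$. There are $O(a)$ such slopes with denominator $a\le n$, and a line with one of them carries $O(n/a)$ grid points.

The same reasoning works in every dimension. The slope of a $k$-dimensional subspace is a matrix with $k$ columns. We give each column its own denominator, namely its order modulo the integer vectors \emph{and the preceding columns}. Our bounds on the number of slopes and on the number of points are then both monomials in the $k$ denominators. Hence the sum over all subspaces splits into a product of $k$ sums of the form $\sum_a a^{-j}$.

\subsubsection{Related arguments}

The passage from Proposition~\ref{prop:count} to Theorem~\ref{thm:affine} is that of \cite{GGK}, and sorting matrices by their span is the starting point of \cite{Kat}. The product of our denominators is the index that weights the terms of Rogers's mean value formula~\cite{Rog}, whose convergence was studied by Schmidt~\cite{Sch58}. Gargava, Serban, Viazovska and Viglino~\cite{GSVV} express Katznelson's leading constant through this index, while still using reduction theory and Schmidt's count of subspaces.

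Normalising by a largest minor is a classical device. Lemma~\ref{lem:subspaces} is a relative of the classical count of sublattices of $\Z^k$ by Hermite normal form, and Lemma~\ref{lem:points} is a discrete version of a standard packing argument, used for instance in \cite{GrK}. The separate treatment of heavy and light subspaces in the last case of Theorem~\ref{thm:linear} is in the spirit of \cite{Six}.

\subsection{Organisation}

Section~\ref{sec:count} contains the proof of Proposition~\ref{prop:count}. Both theorems are deduced in Section~\ref{sec:avoid}, and Section~\ref{sec:conclusion} comments on the constants and on the logarithms that remain.

\section{Counting matrices of low rank}
\label{sec:count}

Fix $1\le k<d$, and let $\cV$ be the family of $k$-dimensional linear subspaces of $\R^d$ spanned by vectors in $I^d$. Any subset of $I^d$ of rank at most $k$ lies in a member of $\cV$, since we can add standard basis vectors until its rank is $k$. Put
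\[
    K=\binom dk 3^{k(d-k)} \qquad\text{and}\qquad N=\big((k+3)n\big)^k.
\]

\subsection{Slopes and denominators}

For each $V\in\cV$, fix a $d\times k$ matrix with entries in $I$ whose columns span $V$, and fix a $k\times k$ submatrix $B$ with $|\det B|$ as large as possible. Let $B'$ consist of the other $d-k$ rows. Listing first the $k$ coordinates that belong to $B$, we have
\[
    V=\{(x,Cx):x\in\R^k\},\qquad\text{where } C=B'B^{-1}.
\]
We call $C$ the \emph{slope} of $V$. By Cramer's rule, $C_{ji}\det B$ is the determinant obtained on replacing the $i$th row of $B$ by the $j$th row of $B'$. By the choice of $B$, the entries of $C$ are therefore rational numbers in $[-1,1]$.

Let $g_1,\dots,g_k\in(\Q/\Z)^{d-k}$ be the columns of $C$ modulo $1$. Let $G_i$ be the finite group generated by $g_1,\dots,g_i$, with $G_0=\{0\}$. The \emph{denominators} of $V$ are the indices
\[
    a_i=|G_i/G_{i-1}|,\qquad 1\le i\le k.
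\]
Thus $|G_i|=a_1\cdots a_i$ and $a_ig_i\in G_{i-1}$.

\begin{lemma}
\label{lem:subspaces}
    At most $K\prod_{i=1}^k a_i^{d-i}$ members of $\cV$ have a given sequence of denominators $a_1,\dots,a_k$.
\end{lemma}

\begin{proof}
    Choose $g_1,\dots,g_k$ in turn. Multiplication by $a_i$ is $a_i^{d-k}$-to-one on $(\Q/\Z)^{d-k}$, and it must send $g_i$ into $G_{i-1}$. This leaves at most $a_1\cdots a_{i-1}\cdot a_i^{d-k}$ choices for $g_i$, and so at most $\prod_i a_i^{(k-i)+(d-k)}=\prod_i a_i^{d-i}$ choices for $C$ modulo $1$. Each of the $k(d-k)$ entries has at most three lifts to $[-1,1]$. Finally, $V$ is determined by $C$ and one of $\binom dk$ sets of coordinates.
\end{proof}

\begin{lemma}
\label{lem:points}
    If $V\in\cV$ has denominators $a_1,\dots,a_k$, then $|V\cap I^d|\le N/(a_1\cdots a_k)$. In particular, since $0\in V$, each $a_i$ is at most $N$.
\end{lemma}

\begin{proof}
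    The homomorphism $\varphi(x)=Cx \bmod 1$ maps $\Z^k$ onto $G_k$. Its kernel contains the set $P=\{x:(x,Cx)\in I^d\}$, which has size $|V\cap I^d|$ and includes the columns of $B$.

    For each $g\in G_k$, pick $u_g\in\Z^k$ with $\varphi(u_g)=g$. After subtracting an integer combination of the columns of $B$, we may assume that $u_g\in B[-\frac12,\frac12]^k$, so that $\|u_g\|_\infty\le kn/2$. The translates $u_g+P$ lie in different fibres of $\varphi$, so they are disjoint. They consist of integer points whose coordinates are at most $(k+2)n/2$ in absolute value. Hence $|G_k|\,|P|\le((k+2)n+1)^k\le N$.
\end{proof}

\subsection{An upper bound on \texorpdfstring{$M(d,t)$}{M(d,t)}}

It remains to multiply the two estimates.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
    Transposition gives $M(d,t)=M(t,d)$, so we may assume that $d\le t$. The $t$ columns of any matrix being counted lie in a common member of $\cV$. By Lemmas~\ref{lem:subspaces} and~\ref{lem:points},
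    \begin{equation}
    \label{eqn:product}
        M(d,t)\le\sum_{V\in\cV}|V\cap I^d|^t
        \le KN^t\sum_{a_1,\dots,a_k=1}^{N}\ \prod_{i=1}^k a_i^{d-i-t}
        =KN^t\prod_{i=1}^k\ \sum_{a=1}^N\frac1{a^{t-d+i}}.
    \end{equation}
    If $t=d$ and $i=1$, the inner sum is at most $1+\log N$. In every other case the exponent $t-d+i$ is at least $2$, and the sum is less than $2$. Since $N=O(n^k)$, the result follows.
\end{proof}

\section{Avoiding degeneracies}
\label{sec:avoid}

\subsection{Affine subspaces}

The main theorem now takes one application of Lemma~\ref{lem:deletion}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
    Consider the hypergraph on $[n]^d$ whose edges are the $r$-sets contained in a $k$-dimensional affine subspace. An ordered edge $(x_1,\dots,x_r)$ is determined by $x_r$ and the matrix with columns $x_1-x_r,\dots,x_{r-1}-x_r$, which has entries in $I$ and rank at most $k$. So there are at most $n^dM(d,r-1)/r!$ edges, and Lemma~\ref{lem:deletion} gives
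    \[
        \faff(n,d,k,r)\ge\tfrac12\,n^d\,M(d,r-1)^{-1/(r-1)}.
    \]
    By Proposition~\ref{prop:count}, $M(d,r-1)$ is $O(n^{kd})$ if $r\le d$, is $O(n^{kd}\log n)$ if $r=d+1$, and is $O(n^{k(r-1)})$ if $r\ge d+2$. Substituting gives the three bounds.
\end{proof}

\subsection{Linear subspaces}

For $r\le d$ the argument is the same. For $r>d$ we first discard the points of all subspaces whose denominators have a small product.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
    Consider the hypergraph on $[n]^d$ whose edges are the $r$-sets contained in a $k$-dimensional linear subspace. It has at most $M(d,r)/r!$ edges. Matrices supported on the first column show that $M(d,r)\ge n^d$, so Lemma~\ref{lem:deletion} applies with $D=M(d,r)/n^d$. By Proposition~\ref{prop:count}, $D=O(n^{(k-1)d})$ if $r<d$, and $D=O(n^{(k-1)d}\log n)$ if $r=d$. This gives the first two bounds.

    Now let $r>d$, and write $m(V)$ for the product of the denominators of $V$. We sum the bound of Lemma~\ref{lem:subspaces} over $a_1$ first, using $\sum_{a\le z}a^{d-1}\le z^d$. Uniformly in real $y>0$, this gives
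    \[
        |\{V\in\cV:m(V)\le y\}|
        \le K\sum_{a_2,\dots,a_k\ge1}\Big(\frac{y}{a_2\cdots a_k}\Big)^{d}\prod_{i=2}^k a_i^{d-i}
        =Ky^d\prod_{i=2}^k\ \sum_{a\ge1}\frac1{a^{i}}=O(y^d).
    \]
    By Lemma~\ref{lem:points}, the subspaces with $y/2<m(V)\le y$ therefore contribute $O(n^{kt}y^{d-t})$ to $\sum_V|V\cap I^d|^t$. Given $T>0$, sum this over $y=T,T/2,\dots$ with $t=1$, and over $y=2T,4T,\dots$ with $t=r$. As $1<d<r$, both geometric series converge, and uniformly in $T$ we have
    \begin{equation}
    \label{eqn:split}
        \sum_{m(V)\le T}|V\cap I^d|=O(n^kT^{d-1}),
        \qquad
        \sum_{m(V)>T}|V\cap I^d|^r=O(n^{kr}T^{d-r}).
    \end{equation}
    Take $T=\varepsilon n^{(d-k)/(d-1)}$, where the constant $\varepsilon\in(0,1)$ is small enough that the first sum is at most $n^d/2$. Remove every vertex lying in some $V$ with $m(V)\le T$. At least $n^d/2$ vertices remain, and each remaining edge lies in some $V\in\cV$ with $m(V)>T$. By \eqref{eqn:split} and $n^kT^{d-1}\le n^d$, there are $O(n^d(n^k/T)^{r-1})$ such edges. Since $T\le n^k$, we may apply Lemma~\ref{lem:deletion} with $D$ a large constant multiple of $(n^k/T)^{r-1}$. We obtain an independent set of size $\Omega(n^{d-k}T)=\Omega(n^{d(d-k)/(d-1)})$.
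\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{Explicit constants}

Since \eqref{eqn:product} has no hidden constants, $d$ and $r$ may be allowed to grow with $n$. Suppose that $d+2\le r\le n^k$. Then $M(d,r-1)\le2^kKN^{r-1}\le(4\cdot3^kN)^{r-1}$ and $r!\ge2(r/3)^{r-1}$. We may therefore take $D=(12\cdot3^kN/r)^{r-1}\ge1$ in the proof of Theorem~\ref{thm:affine}, which gives
\[
    \frac{r\,n^{d-k}}{24(3k+9)^k}\le\faff(n,d,k,r)\le(r-1)\,n^{d-k}.
\]
Throughout this range, $\faff$ is thus determined up to a factor that depends only on $k$. The constant in \cite{Six} is asymptotically sharp, but there $n$ must be large in terms of $d$.

\subsection{The remaining logarithms}

The logarithms in Theorem~\ref{thm:affine} for $r=d+1$ and in Theorem~\ref{thm:linear} for $r=d$ both come from the harmonic sum over $a_1$ in \eqref{eqn:product}. Katznelson's theorem shows that $M(d,d)$ does have order $n^{kd}\log n$, so they cannot be removed by improving Proposition~\ref{prop:count}. For $k=1$ and $k=d-1$, algebraic constructions give $\faff(n,d,k,d+1)=\Theta(n^{d-k})$; see \cite{BK}. We do not know whether the same holds for all $1<k<d-1$.

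\end{document}
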